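\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Flux insertion and the parent Hamiltonians\\ of quantum Hall tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\col}{{\rm col}}

\begin{document}
\maketitle

\begin{abstract}
Dubail and Read showed that a free fermion tensor network with non-zero Chern number has no gapped parent Hamiltonian. The corresponding conjecture for interacting systems is proved here for the Hall conductance, integer or fractional, of spins and fermions. If the ground space of a gapped parent Hamiltonian is spanned by U$(1)$-symmetric tensor networks, and no second phase coexists with them, then the Hall conductance vanishes. Neither injectivity, nor a bound on the bond dimension, nor a gap for open boundary conditions is needed. The main step concerns gapped frustration-free Hamiltonians without phase coexistence: fluxes threaded through the torus leave their low-lying spectrum asymptotically unchanged, so that there is no spectral flow through the gap.
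\end{abstract}


\section{Overview}
\label{sec-overview}

A projected entangled pair state (PEPS) is a many-body wave function obtained by contracting one tensor per lattice site. It comes with parent Hamiltonians. These are sums of non-negative local terms, each of which annihilates the contraction of a patch of tensors, whatever is fed into the open legs. The AKLT model, the toric code and the string-net models all arise in this way \cite{CPSV}, and it is natural to ask for a quantum Hall system of the same kind. Free fermion PEPS with non-zero Chern number do exist \cite{DR,WTSC}, but Dubail and Read proved that their parent Hamiltonians are necessarily gapless \cite{DR}. Read extended this to the other symmetry classes and conjectured a similar obstruction for interacting tensor networks \cite{Rea}. The interacting candidates constructed in \cite{YWTSC,PCS} indeed show signs of long-range correlations. However, the free fermion proofs rest on Bloch bundles, and these are not available in the presence of interactions. This paper proves the following interacting version, stated precisely as Theorem~\ref{theo-nogo}.

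\vspace{.2cm}

\noindent {\bf No-go statement} {\it Let $H$ be a charge conserving parent Hamiltonian of finite range, for spins or fermions on large two-dimensional tori. Suppose that its ground space is spanned by {\rm U}$(1)$-symmetric tensor networks and that no second phase coexists with them at zero energy. If $H$ has a spectral gap, then the Hall conductance vanishes.}

\vspace{.2cm}

The closest result for interacting systems is due to Kapustin and Fidkowski \cite{KF}, see also \cite{ZLB}. It shows that the Hall conductance vanishes when the local terms are commuting projections. The terms of a parent Hamiltonian do not commute in general. For non-commuting terms, the general results known to us are confined to free fermions \cite{CMST,DR,Rea}. The most recent one is by Bachmann, Du and Fraas \cite{BDF}, who state the vanishing for all frustration-free models of finite range as a conjecture. Theorem~\ref{theo-nogo} establishes it for the parent Hamiltonians described above. Evidence from finite-size criteria is given in \cite{LM}, and a variational bound on the parent gap for PEPS obeying special local constraints is derived in \cite{Cri}. There is no conflict with the approximation of chiral states by PEPS of growing bond dimension \cite{CT}, because the statement is about exact ground states.

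\vspace{.2cm}

The proof uses flux insertion, as in the reading of Laughlin's argument \cite{Lau} given by De Nittis and Schulz-Baldes for one-particle Hamiltonians \cite{DS}. There the flux is simply a parameter in an eigenvalue problem, and the topology is read off from the motion of the eigenvalues over one flux quantum. Two gauges share the work. In one of them the flux is a compact perturbation, and in the other it sits on a line and enters periodically. For a many-body Hamiltonian on an $L\times L$ torus, the flux is a perturbation of order $L$ in either case. The way out is to write $H=A^*A$, where $A$ is the column formed by the square roots of the local terms. If the flux is spread uniformly, each of the $L^2$ entries of $A$ changes by $O(L^{-1})$, so that $A$ changes by a bounded operator. After a unitary transformation, this change even becomes small on all states of bounded energy. It follows that no eigenvalue crosses the gap (Theorem~\ref{theo-noflow}). In the second gauge, $A$ is a Laurent polynomial in the flux phases. A symmetric tensor network provides exact zero modes of this polynomial, and a polynomial kernel of constant dimension has Chern number zero (Theorem~\ref{theo-vanishing}).

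\vspace{.2cm}

Theorem~\ref{theo-noflow} is the main new ingredient. That the gap stays open for all fluxes is an assumption in \cite{NTW,AS,BBDF,Wat}. It is circumvented, but not proved, in \cite{HM}, and it follows from the stability theorem of \cite{MZ} only under an additional gap condition for open boundaries, which is not to be expected in a quantum Hall system. The other ingredients are adapted from earlier work. The algebraic triviality is due to \cite{DR,CMST} and was transferred to the torus of fluxes in \cite{KF}. The generator used to undo the flux is a truncation of the quasi-adiabatic generator of \cite{HW,BMNS}. That the adiabatic curvature is almost constant was discovered in \cite{HM}, see also \cite{BBDF}. Inserting a flux on the virtual legs is a standard device for tensor networks \cite{CPSV}. Apart from the Lieb-Robinson bounds, all that is needed is proved below.

\vspace{.2cm}

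Let us list the situations covered by the result.

\begin{itemize}

\item If the network is the unique ground state on the torus, an integer quantum Hall effect is excluded, both for fermions and for bosons.

\item Degenerate ground spaces are allowed, provided that they are spanned by networks, for example with strings inserted along the cycles of the torus. This concerns fractional Chern insulators and, with the charge $2S^z$, chiral spin liquids with a spin Hall conductance.

\item The tensors may vary from site to site and their bond dimension may grow with $L$. The Hamiltonian may be disordered, and it may be restricted to a fixed filling.

\end{itemize}

\noindent The limits of the result are as follows. Chiral phases without a conserved charge are not treated. Nothing is claimed about a PEPS which is the ground state of a gapped Hamiltonian that is not a parent, nor about frustration-free Hamiltonians whose ground states are not networks in the sense of Section~\ref{sec-networks}. Finally, the absence of a coexisting phase is a hypothesis and is not deduced from the gap.


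\section{Gauges for fluxes through the torus}
\label{sec-gauges}

This section fixes the class of Hamiltonians, writes out the two gauges and recalls the definition of the Hall conductance.

\subsection{Frustration-free Hamiltonians}
\label{sec-hamiltonians}

Let $\Lambda=(\ZM/L\ZM)^2$ with the maximum metric $d$, and let $B_R(x)$ be the closed ball of radius $R$ around $x$. The size $L$ runs through an unbounded set of integers and is always supposed to be large. All objects may depend on $L$, but constants do not, and $o(1)$ refers to $L\to\infty$. Each site carries a finite-dimensional Hilbert space $\Hh_x$, which is $\ZM_2$-graded if there are fermions, and $\Hh$ is their graded tensor product. All local operators below are even, so that they commute when their supports are disjoint. A {\it local family} is a collection $(O_x)_{x\in\Lambda}$ with $O_x$ supported in $B_R(x)$ and $\|O_x\|\leq C$, for some constants $R$ and $C$.

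\vspace{.2cm}

The charge $q_x$ is a self-adjoint operator on $\Hh_x$ with integer spectrum and $\|q_x\|\leq C$. Set $Q=\sum_xq_x$. The Hamiltonians considered are
\begin{equation}
\label{eq-ham}
H\;=\;\sum_{x\in\Lambda}h_x\;,
\qquad
0\leq h_x\leq\one\;,
\qquad
[h_x,Q]=0\;,
\end{equation}
with $h_x$ supported in $B_r(x)$ for a fixed $r$. Furthermore, a subspace $\Gg\subset\Ker(H)$ of dimension $m\geq 1$ is given, with orthogonal projection $P$ and tracial state $\omega_L(O)=m^{-1}\Tr(PO)$. Thus $H$ is frustration-free, namely $h_xP=0$ for all $x$. No bound on $m$ is imposed. The model is called translation invariant if $h_x$ and $q_x$ are translates of operators $h_0$ and $q_0$ not depending on $L$. Two hypotheses will be used.

\vspace{.2cm}

\noindent {\bf Gap hypothesis:} {\it There is a constant $\gamma>0$ such that $H\geq\gamma(\one-P)$.}

\vspace{.2cm}

\noindent {\bf Uniqueness hypothesis:} {\it For every local family $(O_x)$ and every $E>0$,
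\begin{equation}
\label{eq-unique}
\frac{1}{L^2}\sum_{x\in\Lambda}\bigl(\langle\psi,O_x\psi\rangle-\omega_L(O_x)\bigr)\;=\;o(1)\;,
\end{equation}
uniformly in the unit vectors $\psi$ with $\langle\psi,H\psi\rangle\leq E$. For a translation invariant model, this is only required for the translates of a fixed local operator.}

\vspace{.2cm}

\noindent The second hypothesis involves no rate of convergence and allows for topological degeneracy. It has a familiar sufficient condition.

\begin{proposi}
\label{prop-unique}
Suppose that the model is translation invariant and that there is only one translation invariant state $\omega$ on the infinite lattice $\ZM^2$ with $\omega(h_0)=0$. Then the {\rm Uniqueness hypothesis} holds.
\end{proposi}

\noindent {\bf Proof.} Let $\psi_L$ be any sequence of unit vectors of energy at most $E$. Every limit point of the functionals $O\mapsto L^{-2}\sum_x\langle\psi_L,O_x\psi_L\rangle$ is a translation invariant state. It vanishes on $h_0$ because $E/L^2\to0$, and hence equals $\omega$. By compactness the functionals converge to $\omega$. The same applies to the translation averages of $\omega_L$. As the sequence $\psi_L$ is arbitrary, \eqref{eq-unique} holds uniformly.
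\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark 1} The one-sided derivatives at $s=0$ of the ground state energy density of $H+s\sum_xO_x$ are the extreme values of $\omega(O)$ over the translation invariant states of zero energy. Hence the condition in Proposition~\ref{prop-unique} only excludes that $H$ sits exactly at a first order transition.
\hfill $\diamond$

\vspace{.2cm}

\noindent {\bf Remark 2} All operators constructed below commute with $Q$. One may therefore replace $\Hh$ by an eigenspace of $Q$ throughout. If the density converges, uniqueness in Proposition~\ref{prop-unique} is then needed only among the states of that density.
\hfill $\diamond$

\subsection{The uniform gauge and the seam gauge}
\label{sec-twogauges}

For $j=1,2$, let us introduce the local dipole moments
$$
X^j_x\;=\;\sum_{y\in B_r(x)}(y-x)_j\;q_y\;,
$$
where $y-x$ is represented in $[-r,r]^2$. The square root $a_x=h_x^{1/2}$ has the same support as $h_x$ and also conserves the charge. Fluxes $\theta=(\theta_1,\theta_2)\in\RM^2$ through the two cycles of the torus are inserted in the {\it uniform gauge} by setting
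$$
a_x(\theta)\;=\;e^{\imath\theta\cdot X_x/L}\,a_x\,e^{-\imath\theta\cdot X_x/L}\;,
\qquad
H(\theta)\;=\;\sum_{x}a_x(\theta)^2\;.
$$
For any operators $c=(c_x)_{x\in\Lambda}$, define $\col(c):\Hh\to\bigoplus_x\Hh$ by $\col(c)\psi=(c_x\psi)_x$. Since there are $L^2$ sites,
\begin{equation}
\label{eq-column}
\|\col(c)\|\;\leq\;L\,\max_x\|c_x\|\;.
\end{equation}
With $A(\theta)=\col(a(\theta))$ one has $H(\theta)=A(\theta)^*A(\theta)$. Let us also write $A=A(0)$, $b^j_x=\imath[X^j_x,a_x]$ and $\Theta=[0,2\pi]^2$.

\begin{proposi}
\label{prop-gauges}
{\rm (i)} Uniformly in $x\in\Lambda$ and $\theta\in\Theta$,
\begin{equation}
\label{eq-taylor}
a_x(\theta)\;=\;a_x+L^{-1}\theta\cdot b_x+O(L^{-2})\;,
\qquad
\partial_ja_x(\theta)\;=\;L^{-1}b^j_x+O(L^{-2})\;.
\end{equation}
In particular, $\|A(\theta)-A\|\leq C$ and $\|\partial_jA(\theta)\|\leq C$ on $\Theta$.

\vspace{.1cm}

\noindent {\rm (ii)} Represent the sites in $\{0,\ldots,L-1\}^2$ and set $X^j=\sum_yy_jq_y$ and $V(\theta)=e^{\imath\theta\cdot X/L}$. There is a matrix $M(z)$ of Laurent polynomials in $z=(z_1,z_2)$ such that
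\begin{equation}
\label{eq-seam}
H(\theta)\;=\;V(\theta)\,M(z)^*M(z)\,V(\theta)^*\;,
\qquad
z\;=\;(e^{\imath\theta_1},e^{\imath\theta_2})\;.
\end{equation}
In particular, the spectrum of $H(\theta)$ is $2\pi$-periodic in both fluxes.
\end{proposi}

\noindent {\bf Proof.} (i) The $X^j_x$ commute with each other and are uniformly bounded. Hence \eqref{eq-taylor} is Taylor's formula, and the bounds on $A(\theta)$ follow from \eqref{eq-column}.

(ii) For $y\in B_r(x)$, the short representative of the difference is $y-x+L\,n_x(y)$ with $n_x(y)\in\ZM^2$, where now $x$ and $y$ are taken in $\{0,\ldots,L-1\}^2$. Set $N_x=\sum_{y\in B_r(x)}n_x(y)q_y$. As $a_x$ commutes with the charge in $B_r(x)$ and with each $q_y$ outside of this ball,
$$
a_x(\theta)\;=\;V(\theta)\,e^{\imath\theta\cdot N_x}\,a_x\,e^{-\imath\theta\cdot N_x}\,V(\theta)^*\;.
$$
The two components of $N_x$ have integer spectrum. Thus $e^{\imath\theta\cdot N_x}a_xe^{-\imath\theta\cdot N_x}$ is a Laurent polynomial in $z$, and $M(z)$ is the column of these operators.
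\hfill $\Box$

\vspace{.2cm}

Only the terms crossing the boundary of the fundamental domain depend on $z$, so that $M(z)$ describes the flux in the {\it seam gauge}.

\subsection{Hall conductance}
\label{sec-hall}

Let $\lambda_1(\theta)\leq\lambda_2(\theta)\leq\ldots$ be the eigenvalues of $H(\theta)$. Wherever $\lambda_m(\theta)<\lambda_{m+1}(\theta)$, the projection $P(\theta)$ on the lowest $m$ of them is smooth. With $Z_j=(\partial_jP(\theta))P(\theta)$, its normalized adiabatic curvature is
\begin{equation}
\label{eq-curvature}
\sigma(\theta)\;=\;\frac{2\pi\imath}{m}\,\Tr\bigl(P(\theta)[\partial_1P(\theta),\partial_2P(\theta)]\bigr)
\;=\;\frac{2\pi\imath}{m}\,\Tr\bigl(Z_1^*Z_2-Z_2^*Z_1\bigr)\;.
\end{equation}
The value $\sigma_H=\sigma(0)$ is the Hall conductance in units of $e^2/h$, as given by the Kubo formula \cite{NTW,AS}, up to the choice of orientation. It involves no average over the fluxes.

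\vspace{.2cm}

To speak of the Hall conductance of $\Gg$ when $H$ is not known to be gapped, another Hamiltonian is needed. Let us call
\begin{equation}
\label{eq-comparison}
H'\;=\;\sum_{y\in\Lambda}\;\sum_{0\leq n\leq L/8}h'_{y,n}\;,
\qquad
\|h'_{y,n}\|\;\leq\;Ce^{-\mu n}\;,
\end{equation}
a {\it comparison Hamiltonian} if $\mu>0$, each $h'_{y,n}$ is self-adjoint, supported in $B_n(y)$ and commutes with $Q$, and $P$ is the spectral projection of $H'$ for a part of the spectrum at distance at least $\gamma$ from the rest. It need not be frustration-free. The fluxes are inserted as above, with the dipole moment $X_{y,n}$ of the ball $B_n(y)$. This defines the currents $J'_j=L\,\partial_jH'(0)=\sum_{y,n}\imath[X^j_{y,n},h'_{y,n}]$, and \eqref{eq-curvature} at $\theta=0$ defines $Z'_j$ and $\sigma_{H'}$. Under the Gap hypothesis, $H$ itself is a comparison Hamiltonian.


\section{Spectral flow of frustration-free Hamiltonians}
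\label{sec-flow}

The aim is to undo the flux, on states of bounded energy, by a unitary with a generator of finite range. The starting point is the map $\Ff'$ associated to a comparison Hamiltonian in Appendix~\ref{sec-filter}.

\begin{lemma}
\label{lem-generator}
Let $H'$ be a comparison Hamiltonian. For every $N$, uniformly in $x$,
$$
\bigl\|\bigl(b^j_x-\imath[\Ff'(J'_j),a_x]\bigr)P\bigr\|\;=\;O(L^{-N})\;.
$$
\end{lemma}

\noindent {\bf Proof.} Set $Y=\sum_y(y-x)_jq_y$ with $y-x$ represented in $(-L/2,L/2]^2$. Then $b^j_x=\imath[Y,a_x]$. From $a_xP=0$ and the first identity in \eqref{eq-filter},
$$
\bigl[\Ff'(\imath[Y,H']),a_x\bigr]P
\;=\;-\,a_x(\one-P)\,\Ff'(\imath[Y,H'])\,P
\;=\;-\,a_xYP
\;=\;[Y,a_x]P\;.
$$
It remains to replace $\imath[Y,H']$ by $J'_j$. If $d(x,y)\leq L/4$, the coefficients of $Y$ and $X^j_{y,n}$ differ by a constant on $B_n(y)$. Charge conservation then gives $[Y,h'_{y,n}]=[X^j_{y,n},h'_{y,n}]$. Therefore $\imath[Y,H']-J'_j$ is a sum of operators supported at distance at least $L/8$ from $x$, and their norms add up to at most a power of $L$. By \eqref{eq-LR}, their total contribution is bounded by a power of $L$ times
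$$
\int dt\;|W(t)|\,\min\bigl\{1,e^{v|t|-\nu L/8}\bigr\}\;.
$$
This decays faster than any power because all moments of $|W|$ are finite.
\hfill $\Box$

\vspace{.2cm}

A first consequence is that the Hall conductance is a property of the subspace $\Gg$. For states on the infinite lattice this is known \cite{KS}.

\begin{proposi}
\label{prop-independence}
Suppose that the {\rm Gap hypothesis} holds and let $H'$ be a comparison Hamiltonian. Then $\sigma_{H'}-\sigma_H=o(1)$.
\end{proposi}

\noindent {\bf Proof.} By the second identity in \eqref{eq-filter}, Lemma~\ref{lem-generator} and \eqref{eq-column},
$$
AZ'_j\;=\;-\,L^{-1}\col\bigl(\imath[\Ff'(J'_j),a]\bigr)P\;=\;-\,L^{-1}\col(b^j)P+o(1)\;.
$$
The same holds for the operator $Z_j$ of $H$ at $\theta=0$. Both $Z_j$ and $Z'_j$ map into the range of $\one-P$, on which $\|A\psi\|\geq\sqrt{\gamma}\,\|\psi\|$. Hence they are bounded and $\|Z'_j-Z_j\|=o(1)$. As both vanish on the orthogonal complement of the $m$-dimensional space $\Gg$, the claim follows from \eqref{eq-curvature}.
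\hfill $\Box$

\begin{lemma}
\label{lem-local}
Suppose that the {\rm Gap} and {\rm Uniqueness hypotheses} hold and let $\epsilon>0$. There are local families $k^1$, $k^2$ of self-adjoint, charge conserving operators with the following property. If
$$
K^j\;=\;\frac{1}{L}\sum_yk^j_y\;,
\qquad
d^j_x\;=\;b^j_x-\imath\sum_y[k^j_y,a_x]\;,
\qquad
D^j\;=\;\frac{1}{L}\,\col(d^j)\;,
$$
then for every $E>0$, uniformly in the unit vectors $\psi$ with $\langle\psi,H\psi\rangle\leq E$,
\begin{equation}
\label{eq-small}
\|D^j\psi\|\;\leq\;\epsilon+o(1)\;.
\end{equation}
For a translation invariant model, the $k^j_y$ are the translates of a fixed operator.
\end{lemma}

\noindent {\bf Proof.} Let $\Ff$ be the map associated to $H$, and $J^j_y=\imath[X^j_y,h_y]$. With the dynamics $\tau^{y,R}_t$ truncated to $B_R(y)$ as in Appendix~\ref{sec-filter}, set
$$
k^j_y\;=\;\int dt\;W(t)\,\tau_t^{y,R}(J^j_y)\;.
$$
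This operator is self-adjoint, conserves the charge and is supported in $B_R(y)$. By \eqref{eq-LR} and \eqref{eq-truncation},
$$
\sum_y\bigl\|[\Ff(J^j_y)-k^j_y,a_x]\bigr\|
\;\leq\;
C\int dt\;|W(t)|\sum_{y\in\ZM^2}\min\bigl\{1,\,e^{v|t|-\nu|y|},\,e^{v|t|-\nu R}\bigr\}\;.
$$
The right side depends neither on $x$ nor on $L$. The sum in it is at most $C(1+t^2)$ and tends to $0$ as $R\to\infty$ for each $t$. By dominated convergence, $R$ can be fixed such that the right side is less than $\epsilon/2$. Lemma~\ref{lem-generator} for $H'=H$ now shows $\|d^j_xP\|\leq\epsilon$ for all $x$ and large $L$, so that $\omega_L((d^j_x)^*d^j_x)\leq\epsilon^2$. The operators $(d^j_x)^*d^j_x$ form a local family, and
$$
\|D^j\psi\|^2\;=\;\frac{1}{L^2}\sum_x\langle\psi,(d^j_x)^*d^j_x\,\psi\rangle\;.
$$
Thus \eqref{eq-small} follows from \eqref{eq-unique}.
\hfill $\Box$

\vspace{.2cm}

From now on $\epsilon$ is fixed before $L$ is sent to infinity, and the terms $O(\cdot)$ and $o(1)$ may depend on it. Note that $D^j=O(1)$ by \eqref{eq-column}. If $O$ is supported in $B_r(x)$, then only boundedly many terms of $K^j$ contribute to commutators with $O$, and therefore
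\begin{equation}
\label{eq-commutators}
[K^j,O]\;=\;O\bigl(L^{-1}\|O\|\bigr)\;,
\qquad
[K^i,[K^j,O]]\;=\;O\bigl(L^{-2}\|O\|\bigr)\;.
\end{equation}

\begin{theo}
\label{theo-noflow}
Suppose that the {\rm Gap} and {\rm Uniqueness hypotheses} hold. Then for every $E>0$,
$$
\lim_{L\to\infty}\;\sup_{\theta\in\RM^2}\;\max_n\;
\bigl|\min\{\lambda_n(\theta),E\}-\min\{\lambda_n(0),E\}\bigr|\;=\;0\;.
$$
In particular, uniformly in $\theta$ one has $\lambda_m(\theta)=o(1)$ and $\lambda_{m+1}(\theta)\geq\gamma-o(1)$.
\end{theo}

\noindent {\bf Proof.} By periodicity it is sufficient to consider $\theta\in\Theta$. Fix $\epsilon>0$ and set $U=e^{\imath\theta\cdot K}$ with $K^j$ from Lemma~\ref{lem-local}. Taylor's formula for $s\mapsto e^{-\imath s\theta\cdot K}Oe^{\imath s\theta\cdot K}$ and \eqref{eq-commutators} give
$$
U^*a_xU\;=\;a_x-\imath[\theta\cdot K,a_x]+O(L^{-2})\;,
\qquad
U^*b^j_xU\;=\;b^j_x+O(L^{-1})\;.
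$$
Together with \eqref{eq-taylor}, this shows
$$
U^*a_x(\theta)U\;=\;a_x+L^{-1}\theta\cdot d_x+O(L^{-2})\;.
$$
Hence by \eqref{eq-column}, for every unit vector $\psi$,
\begin{equation}
\label{eq-conjugated}
\|A(\theta)U\psi\|\;=\;\|(A+\theta\cdot D)\psi\|+O(L^{-1})\;.
\end{equation}
Suppose that one of the numbers $\|A\psi\|$ and $\|A(\theta)U\psi\|$ is at most $\sqrt{E}$. As $D^j=O(1)$, the energy $\langle\psi,H\psi\rangle=\|A\psi\|^2$ is then bounded by a constant depending only on $E$ and $\epsilon$. Thus \eqref{eq-small} applies, and \eqref{eq-conjugated} yields
$$
\bigl|\,\|A(\theta)U\psi\|-\|A\psi\|\,\bigr|\;\leq\;\eta\;,
\qquad
\eta\;=\;4\pi\epsilon+o(1)\;.
$$
If $\lambda_n(0)\leq E$, let us use this on the span of the first $n$ eigenvectors of $H$. The min-max principle gives $\lambda_n(\theta)^{1/2}\leq\lambda_n(0)^{1/2}+\eta$. If $\lambda_n(\theta)\leq E$, the first $n$ eigenvectors of $U^*H(\theta)U$ give $\lambda_n(0)^{1/2}\leq\lambda_n(\theta)^{1/2}+\eta$ in the same way. So the square roots of the two minima in the statement differ by at most $\eta$. It remains to let $L\to\infty$ and then $\epsilon\to0$.
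\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark} The proof is specific to dimension two, where the factor $L$ in \eqref{eq-column} exactly balances the size $L^{-1}$ of the vector potential. This is why a law of large numbers without any rate is sufficient.
\hfill $\diamond$


\section{Flux proof of the vanishing of the Hall conductance}
\label{sec-vanishing}

Theorem~\ref{theo-noflow} leaves open whether the $m$ lowest eigenvalues remain exactly at zero. If they do, there is no Hall effect.

\begin{theo}
\label{theo-vanishing}
Suppose that the {\rm Gap} and {\rm Uniqueness hypotheses} hold, and that for each $L$ one has $\dim\Ker(H(\theta))\geq m$ on a set of fluxes of positive Lebesgue measure. Then for large $L$, the kernel of $H(\theta)$ has dimension $m$ for all $\theta$, and
\begin{equation}
\label{eq-chern}
\int_\Theta d\theta\;\sigma(\theta)\;=\;0\;.
\end{equation}
Moreover, $\sup_{\theta\in\Theta}|\sigma(\theta)|=o(1)$. In particular, $\sigma_H\to0$ as $L\to\infty$.
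\end{theo}

\noindent {\bf Proof.} By \eqref{eq-seam}, $\Ker(H(\theta))=V(\theta)\Ker(M(z))$. The minors of $M(z)$ of size $\dim(\Hh)-m+1$ are trigonometric polynomials in $\theta$. They vanish on a set of positive measure and hence everywhere. Thus the kernel has dimension at least $m$ for all $\theta$. By Theorem~\ref{theo-noflow}, for large $L$ and all $\theta$,
\begin{equation}
\label{eq-twistedgap}
A(\theta)P(\theta)\;=\;0\;,
\qquad
H(\theta)\;\geq\;\tfrac{\gamma}{2}\,(\one-P(\theta))\;.
\end{equation}

\vspace{.1cm}

Let us first prove \eqref{eq-chern}, using the seam gauge. Proposition~\ref{prop-algebra} in Appendix~\ref{sec-algebra} provides a smooth periodic unit vector $\widehat w(\theta)$ spanning the exterior power $\bigwedge^m\Ker(M(z))$. Then $u(\theta)=(\bigwedge^mV(\theta))\widehat w(\theta)$ spans the $m$th exterior power of the range of $P(\theta)$. The curvature is the curl of the Berry connection $\alpha_j=\langle u,\partial_ju\rangle$, namely
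$$
\Tr\bigl(P(\theta)[\partial_1P(\theta),\partial_2P(\theta)]\bigr)\;=\;\partial_1\alpha_2-\partial_2\alpha_1\;.
$$
If $\Pi(z)$ denotes the orthogonal projection on $\Ker(M(z))$, then
$$
\alpha_j\;=\;\langle\widehat w,\partial_j\widehat w\rangle+\imath L^{-1}\Tr\bigl(\Pi(z)X^j\bigr)\;.
$$
This is periodic in both fluxes, so that \eqref{eq-chern} follows.

\vspace{.1cm}

Next let us show that $\sigma(\theta)$ is almost constant, using the uniform gauge. Fix $\epsilon\in(0,1)$, take $K^j$ from Lemma~\ref{lem-local}, and compare $Z_j$ with
$$
\widetilde Z_j\;=\;\imath\,(\one-P(\theta))\,K^jP(\theta)\;.
$$
Differentiating the first relation in \eqref{eq-twistedgap} gives $A(\theta)Z_j=-(\partial_jA(\theta))P(\theta)$. Furthermore, $Z_j$ and $\widetilde Z_j$ map into the range of $\one-P(\theta)$. By the second relation in \eqref{eq-twistedgap} and Proposition~\ref{prop-gauges}(i), it follows that $\|Z_j\|\leq C$ with $C$ independent of $\epsilon$. On the other hand, $a_x(\theta)P(\theta)=0$ implies
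$$
a_x(\theta)\widetilde Z_j\;=\;-\,\imath[K^j,a_x(\theta)]P(\theta)\;=\;-\,\imath[K^j,a_x]P(\theta)+O(L^{-2})\;,
$$
where \eqref{eq-commutators} was applied to $a_x(\theta)-a_x=O(L^{-1})$. Combining this with \eqref{eq-taylor} and \eqref{eq-column},
$$
A(\theta)(Z_j-\widetilde Z_j)\;=\;-\,D^jP(\theta)+O(L^{-1})\;.
$$
Every unit vector $\psi$ in the range of $P(\theta)$ has bounded energy at zero flux, because $\|A\psi\|\leq\|A-A(\theta)\|\leq C$. Hence \eqref{eq-small} and \eqref{eq-twistedgap} show
\begin{equation}
\label{eq-Zclose}
\|Z_j-\widetilde Z_j\|\;\leq\;(2/\gamma)^{1/2}\,\epsilon+o(1)\;.
\end{equation}
As the commutator of the matrices $P(\theta)K^1P(\theta)$ and $P(\theta)K^2P(\theta)$ has trace zero,
$$
\Tr\bigl(\widetilde Z_1^*\widetilde Z_2-\widetilde Z_2^*\widetilde Z_1\bigr)\;=\;\Tr\bigl(P(\theta)[K^1,K^2]\bigr)\;.
$$
Now $[K^1,K^2]=L^{-2}\sum_xO_x$ with the local family $O_x=\sum_y[k^1_x,k^2_y]$. Applying \eqref{eq-unique} to an orthonormal basis of the range of $P(\theta)$, one finds that the last trace equals $m\,(\omega_L([K^1,K^2])+o(1))$. All operators $Z_j$, $\widetilde Z_j$ vanish on the orthogonal complement of this $m$-dimensional range. Therefore \eqref{eq-curvature} and \eqref{eq-Zclose} give
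$$
\bigl|\sigma(\theta)-2\pi\imath\,\omega_L([K^1,K^2])\bigr|\;\leq\;C\epsilon+o(1)\;,
$$
uniformly on $\Theta$ and with $C$ independent of $\epsilon$. The subtracted number does not depend on $\theta$, and $\sigma$ has mean zero by \eqref{eq-chern}. Consequently $\sup_\Theta|\sigma|\leq2C\epsilon+o(1)$. As $\epsilon$ is arbitrary, the proof is complete.
\hfill $\Box$


\section{Tensor networks}
\label{sec-networks}

To each edge $e=(y,y+e_j)$ of $\Lambda$ attach two finite-dimensional Hilbert spaces, the legs $V_e^-$ at $y$ and $V_e^+$ at $y+e_j$. They carry self-adjoint charge operators $n_e^\pm$. A {\it symmetric network} consists of the following data.

\begin{itemize}

\item For each edge, a linear functional $\beta_e$ on $V_e^-\otimes V_e^+$ with $\beta_e\circ(n_e^-+n_e^+)=0$.

\item For each site, a vector $T_y$ in the tensor product of $\Hh_y$ with the four legs at $y$. It is an eigenvector of $g_y$, the sum of $q_y$ and the charges of these four legs.

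\end{itemize}

\noindent For fermions the legs are graded, the $T_y$ have a definite parity, and $\beta_e$ and $n_e^\pm$ are even. This is the usual notion of a U$(1)$-symmetric PEPS, with an arbitrary background charge at each site \cite{CPSV}. Its state is
$$
\Psi\;=\;\Bigl(\bigotimes_e\beta_e\Bigr)\Bigl(\bigotimes_yT_y\Bigr)\;\in\;\Hh\;.
$$
A {\it patch} $S\subset\Lambda$ is a rectangle with fewer than $L$ sites in each direction. Let $T_S$ be the vector obtained from $\bigotimes_{y\in S}T_y$ by contracting only the edges with both ends in $S$. The Hamiltonian \eqref{eq-ham} is called a {\it parent} of the network if for each $x$ there is a patch $S\supset B_r(x)$ such that
\begin{equation}
\label{eq-parent}
h_x\,T_S\;=\;0\;.
\end{equation}
In other words, $h_x$ annihilates the patch for every choice of vectors on its open legs. In particular, $H\Psi=0$.

\begin{proposi}
\label{prop-twist}
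If $H$ is a parent of a symmetric network with state $\Psi$, then there is a continuous map $\theta\mapsto\Psi(\theta)\in\Ker(H(\theta))$ with $\Psi(0)=\Psi$.
\end{proposi}

\noindent {\bf Proof.} For an edge $e$ in direction $j$, set $\beta_e(\theta)=\beta_e\circ e^{\imath\theta_jn_e^-/L}$. Let $\Psi(\theta)$ and $T_S(\theta)$ be the contractions formed with these functionals. Fix $x$ and a patch $S$ satisfying \eqref{eq-parent}. As $S$ does not wind around the torus, $f(y)=\theta\cdot(y-x)/L$ is well-defined on $S$. For an edge $e=(y,y+e_j)$ inside of $S$ one has $f(y+e_j)=f(y)+\theta_j/L$, and therefore
$$
\beta_e(\theta)\circ e^{\imath f(y)n_e^-+\imath f(y+e_j)n_e^+}
\;=\;\beta_e\circ e^{\imath f(y+e_j)(n_e^-+n_e^+)}
\;=\;\beta_e\;.
$$
Replacing each $T_y$ by $e^{\imath f(y)g_y}T_y$ only multiplies $T_S(\theta)$ by a phase. Thus
$$
T_S(\theta)\;=\;G\;e^{\imath\sum_{y\in S}f(y)q_y}\;T_S\;,
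$$
where $G$ is an even unitary acting on the open legs only. The exponential conjugates $a_x$ into $a_x(\theta)$, and $a_xT_S=0$ by \eqref{eq-parent}. Hence $a_x(\theta)T_S(\theta)=0$. Contracting with the rest of the network gives $a_x(\theta)\Psi(\theta)=0$, for every $x$.
\hfill $\Box$

\vspace{.2cm}

The vector $\Psi(\theta)$ has the same total charge as $\Psi$, but it may vanish for some fluxes. It is only used near $\theta=0$ in the proof of the main result.

\begin{theo}
\label{theo-nogo}
Suppose that $\Gg$ is spanned by the states of symmetric networks of which $H$ is a parent, and that the {\rm Uniqueness hypothesis} holds.

\vspace{.1cm}

\noindent {\rm (i)} If the {\rm Gap hypothesis} holds, then $\sigma_H\to0$ as $L\to\infty$. Moreover, $\sigma_{H'}\to0$ for every comparison Hamiltonian $H'$.

\vspace{.1cm}

\noindent {\rm (ii)} If there is a comparison Hamiltonian with $\liminf_L|\sigma_{H'}|>0$, then the parent is gapless, namely $\lambda_{m+1}(0)\to0$ as $L\to\infty$.
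\end{theo}

\noindent {\bf Proof.} (i) Choose a basis $\Psi_1,\ldots,\Psi_m$ of $\Gg$ among the network states. The vectors $\Psi_1(\theta),\ldots,\Psi_m(\theta)$ of Proposition~\ref{prop-twist} lie in $\Ker(H(\theta))$. By continuity they are linearly independent in a neighborhood of $\theta=0$, which may depend on $L$. Thus Theorem~\ref{theo-vanishing} applies, and the second claim follows from Proposition~\ref{prop-independence}.

(ii) Otherwise $\lambda_{m+1}(0)$ is bounded below by a positive constant along a subsequence. There the Gap hypothesis holds, after decreasing $\gamma$ if necessary, and (i) gives a contradiction.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Example 1} Take a translation invariant symmetric network and any $r$. Let $h_x$ be the projection on the orthogonal complement of the span of all states obtained from $T_{B_r(x)}$ by fixing the open legs. This is the standard parent Hamiltonian. It conserves the charge because the span is invariant under $e^{\imath\varphi Q}$. If $\Psi$ is its unique gapped ground state on large tori, and if there is only one translation invariant state of zero energy on $\ZM^2$, then the Hall conductance vanishes by Proposition~\ref{prop-unique} and Theorem~\ref{theo-nogo}.
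\hfill $\diamond$

\vspace{.2cm}

\noindent {\bf Example 2} Suppose in addition that the tensor is invariant under a finite group which acts on the legs and commutes with their charges. Inserting two commuting group elements along the two cycles of the torus, and absorbing them into the adjacent tensors, gives further symmetric networks. Within a patch the strings can be moved onto the open legs, so that \eqref{eq-parent} remains valid. For $G$-injective tensors these states span the ground space \cite{SCP}. Whenever they do, Theorem~\ref{theo-nogo} applies to the degenerate ground space and excludes a fractional Hall conductance.
\hfill $\diamond$


\appendix

\section{Lieb-Robinson bounds and the quasi-adiabatic map}
\label{sec-filter}

This appendix collects standard tools in the form used above. Let $\tau'_t(O)=e^{\imath tH'}Oe^{-\imath tH'}$, where $H'$ is a sum of terms as in \eqref{eq-comparison}. The Lieb-Robinson bound, for spins and for even operators of fermions, states the following \cite{BMNS,NSY}. There are $C,v,\nu>0$, independent of $L$, such that for $O_1$, $O_2$ supported in $S_1$, $S_2$,
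\begin{equation}
\label{eq-LR}
\|[\tau'_t(O_1),O_2]\|\;\leq\;C\,|S_2|\,\|O_1\|\,\|O_2\|\,\min\bigl\{1,e^{v|t|-\nu\,d(S_1,S_2)}\bigr\}\;.
\end{equation}
The same constants work if some terms of $H'$ are omitted. Let $\tau_t$ be the dynamics of $H$, and let $\tau^{y,R}_t$ be generated by those $h_u$ with $B_r(u)\subset B_R(y)$. Duhamel's formula and \eqref{eq-LR} give, for $O$ supported in $B_r(y)$ and after decreasing $\nu$,
\begin{equation}
\label{eq-truncation}
\|\tau_t(O)-\tau^{y,R}_t(O)\|\;\leq\;C\,\|O\|\,e^{v|t|-\nu R}\;.
\end{equation}

Next choose a smooth, odd, real function $g$ with $g(E)=1/E$ for $|E|\geq\gamma$, and define the real function $W$ by $\int dt\,W(t)e^{\imath tE}=\imath\,g(E)$. As $g$ is square integrable and all its derivatives of positive order are integrable, $W$ is square integrable and $t^NW(t)$ is bounded for each $N\geq1$. Thus $|W|$ is integrable and has finite moments of all orders. For a comparison Hamiltonian set, following \cite{HW,BMNS},
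$$
\Ff'(O)\;=\;\int dt\;W(t)\,\tau'_t(O)\;.
$$
If $\phi\in\Gg$ and $\chi\in\Gg^\perp$ are eigenvectors of $H'$ with eigenvalues $E$ and $E'$, then $\langle\chi,\Ff'(O)\phi\rangle=\imath\,(E'-E)^{-1}\langle\chi,O\phi\rangle$. First order perturbation theory gives $\langle\chi,Z'_j\phi\rangle=L^{-1}(E-E')^{-1}\langle\chi,J'_j\phi\rangle$. Hence, for any operator $Y$,
\begin{equation}
\label{eq-filter}
(\one-P)\,\Ff'(\imath[Y,H'])\,P\;=\;(\one-P)YP\;,
\qquad
Z'_j\;=\;\frac{\imath}{L}\,(\one-P)\,\Ff'(J'_j)\,P\;.
\end{equation}


\section{Kernels of Laurent polynomial matrices}
\label{sec-algebra}

The following fact is the algebraic core of the free fermion theorems \cite{DR,CMST}. Only the determinant bundle is needed here, and for it there is a short proof. Set $\Rr=\CM[z_1^{\pm1},z_2^{\pm1}]$.

\begin{proposi}
\label{prop-algebra}
Let $M$ be a matrix over $\Rr$ with $N$ columns. Suppose that $\Ker(M(z))$ has the same dimension $m\geq1$ for all $z$ with $|z_1|=|z_2|=1$. Then there is $w\in\bigwedge^m\Rr^N$ such that $w(z)$ is non-zero and spans $\bigwedge^m\Ker(M(z))$ for all these $z$.
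\end{proposi}

\noindent {\bf Proof.} The minors of size $N-m+1$ vanish on the torus and therefore in $\Rr$, while some minor of size $N-m$ does not. Hence the kernel of $M$ over the field of fractions has dimension $m$, and its $m$th exterior power is a line. As $\Rr$ is a unique factorization domain, this line has a generator $w$ whose entries lie in $\Rr$ and have no common factor. Every element of the line with entries in $\Rr$ is then of the form $fw$ with $f\in\Rr$.

\vspace{.1cm}

Fix $z_0$ on the torus and a minor $\delta$ of size $N-m$ with $\delta(z_0)\neq0$. The rows of this minor span the row space of $M$ over the field of fractions. Cramer's rule therefore provides $v_1,\ldots,v_m\in\Rr^N$ with $Mv_i=0$, whose components in the $m$ columns not belonging to the minor form $\delta$ times the identity matrix. In particular, $v_1(z_0),\ldots,v_m(z_0)$ is a basis of $\Ker(M(z_0))$. Now $v_1\wedge\ldots\wedge v_m=fw$ for some $f\in\Rr$, and evaluating at $z_0$ proves the claim.
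\hfill $\Box$


\begin{thebibliography}{YWTSC}

\bibitem[AS]{AS} J.~E.~Avron, R.~Seiler, {\sl Quantization of the Hall conductance for general, multiparticle Schr\"odinger Hamiltonians}, Phys. Rev. Lett. {\bf 54}, 259 (1985).

\bibitem[BBDF]{BBDF} S.~Bachmann, A.~Bols, W.~De Roeck, M.~Fraas, {\sl Quantization of conductance in gapped interacting systems}, Ann. Henri Poincar\'e {\bf 19}, 695 (2018).

\bibitem[BDF]{BDF} S.~Bachmann, Z.~Du, M.~Fraas, {\sl Free Fermion frustration-free models have zero Hall conductance}, arXiv:2610.21172.

\bibitem[BMNS]{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele, R.~Sims, {\sl Automorphic equivalence within gapped phases of quantum lattice systems}, Commun. Math. Phys. {\bf 309}, 835 (2012).

\bibitem[CMST]{CMST} L.~Chen, T.~Mazaheri, A.~Seidel, X.~Tang, {\sl The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models}, J. Phys. A {\bf 47}, 152001 (2014).

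\bibitem[CPSV]{CPSV} J.~I.~Cirac, D.~P\'erez-Garc\'{\i}a, N.~Schuch, F.~Verstraete, {\sl Matrix product states and projected entangled pair states: concepts, symmetries, theorems}, Rev. Mod. Phys. {\bf 93}, 045003 (2021).

\bibitem[CT]{CT} J.~I.~Cirac, R.~Trivedi, {\sl Efficient representations by PEPS: critical free-fermion and chiral topological states}, arXiv:2611.17936.

\bibitem[Cri]{Cri} {\sl Critical states with chiral entanglement spectra from local constraints}, preprint, arXiv:2612.11998.

\bibitem[DS]{DS} G.~De Nittis, H.~Schulz-Baldes, {\sl Spectral flows associated to flux tubes}, Ann. Henri Poincar\'e {\bf 17}, 1 (2016), arXiv:1405.2054.

\bibitem[DR]{DR} J.~Dubail, N.~Read, {\sl Tensor network trial states for chiral topological phases in two dimensions and a no-go theorem in any dimension}, Phys. Rev. B {\bf 92}, 205307 (2015).

\bibitem[HM]{HM} M.~B.~Hastings, S.~Michalakis, {\sl Quantization of Hall conductance for interacting electrons on a torus}, Commun. Math. Phys. {\bf 334}, 433 (2015).

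\bibitem[HW]{HW} M.~B.~Hastings, X.-G.~Wen, {\sl Quasiadiabatic continuation of quantum states: the stability of topological ground-state degeneracy and emergent gauge invariance}, Phys. Rev. B {\bf 72}, 045141 (2005).

\bibitem[KF]{KF} A.~Kapustin, L.~Fidkowski, {\sl Local commuting projector Hamiltonians and the quantum Hall effect}, Commun. Math. Phys. {\bf 373}, 763 (2020).

\bibitem[KS]{KS} A.~Kapustin, N.~Sopenko, {\sl Hall conductance and the statistics of flux insertions in gapped interacting lattice systems}, J. Math. Phys. {\bf 61}, 101901 (2020).

\bibitem[Lau]{Lau} R.~B.~Laughlin, {\sl Quantized Hall conductivity in two dimensions}, Phys. Rev. B {\bf 23}, 5632 (1981).

\bibitem[LM]{LM} M.~Lemm, E.~Mozgunov, {\sl Spectral gaps of frustration-free spin systems with boundary}, J. Math. Phys. {\bf 60}, 051901 (2019).

\bibitem[MZ]{MZ} S.~Michalakis, J.~P.~Zwolak, {\sl Stability of frustration-free Hamiltonians}, Commun. Math. Phys. {\bf 322}, 277 (2013).

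\bibitem[NSY]{NSY} B.~Nachtergaele, R.~Sims, A.~Young, {\sl Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems}, Contemp. Math. {\bf 717}, 93 (2018).

\bibitem[NTW]{NTW} Q.~Niu, D.~J.~Thouless, Y.-S.~Wu, {\sl Quantized Hall conductance as a topological invariant}, Phys. Rev. B {\bf 31}, 3372 (1985).

\bibitem[PCS]{PCS} D.~Poilblanc, J.~I.~Cirac, N.~Schuch, {\sl Chiral topological spin liquids with projected entangled pair states}, Phys. Rev. B {\bf 91}, 224431 (2015).

\bibitem[Rea]{Rea} N.~Read, {\sl Compactly supported Wannier functions and algebraic $K$-theory}, Phys. Rev. B {\bf 95}, 115309 (2017).

\bibitem[SCP]{SCP} N.~Schuch, J.~I.~Cirac, D.~P\'erez-Garc\'{\i}a, {\sl PEPS as ground states: degeneracy and topology}, Ann. Phys. {\bf 325}, 2153 (2010).

\bibitem[WTSC]{WTSC} T.~B.~Wahl, H.-H.~Tu, N.~Schuch, J.~I.~Cirac, {\sl Projected entangled-pair states can describe chiral topological states}, Phys. Rev. Lett. {\bf 111}, 236805 (2013).

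\bibitem[Wat]{Wat} H.~Watanabe, {\sl Insensitivity of bulk properties to the twisted boundary condition}, Phys. Rev. B {\bf 98}, 155137 (2018).

\bibitem[YWTSC]{YWTSC} S.~Yang, T.~B.~Wahl, H.-H.~Tu, N.~Schuch, J.~I.~Cirac, {\sl Chiral projected entangled-pair state with topological order}, Phys. Rev. Lett. {\bf 114}, 106803 (2015).

\bibitem[ZLB]{ZLB} C.~Zhang, M.~Levin, S.~Bachmann, {\sl Vanishing Hall conductance for commuting Hamiltonians}, Phys. Rev. B {\bf 105}, L081103 (2022).

\end{thebibliography}

\end{document}
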